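# Components and initial ascending runs beyond separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Lin and Wang constructed an involution on the separable permutations Av(2413, 3142) that exchanges the number of components with the length of the initial ascending run. It preserves the sets of left-to-right maxima, left-to-right minima and descent bottoms. We show that avoidance of 3142 is unnecessary: an explicit involution with these properties exists on all of Av(2413), and it also preserves the inverse descent set and the binary search tree. This is best possible, since every permutation class with the Fu–Lin–Wang symmetry is contained in Av(2413). We also extend Rubey's theorem from Av(321) to Av(2431). We then determine all sum-closed classes on which either theorem holds, and all principal and all substitution-closed classes on which the two statistics are equidistributed.

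## 1. Introduction

A *class* is a nonempty set of nonempty permutations closed under taking patterns. It is *sum-closed* if it is closed under the direct sum $\oplus$. We write $\mathrm{Av}(\mathcal B)$ for the permutations avoiding every pattern in $\mathcal B$, and $\mathrm{Av}_n(\mathcal B)$ for those of length $n$. For $\pi\in\mathfrak S_n$:

- $\mathrm{iar}(\pi)$ is the length of the longest increasing prefix.
- $\mathrm{comp}(\pi)$ is the number of $\oplus$-components, and $\pi$ is *indecomposable* if $\mathrm{comp}(\pi)=1$.
- $\mathrm{LMAX}(\pi)$ and $\mathrm{LMIN}(\pi)$ are the sets of values of the left-to-right maxima and minima.
- $\mathrm{DESB}(\pi)=\{\pi_{i+1}:\pi_i>\pi_{i+1}\}$.

Say that a class has the **Rubey symmetry** if $(\mathrm{LMAX},\mathrm{iar},\mathrm{comp})$ and $(\mathrm{LMAX},\mathrm{comp},\mathrm{iar})$ are equidistributed on it. Say that it has the **FLW symmetry** if the same holds for
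$$(\mathrm{LMAX},\mathrm{LMIN},\mathrm{DESB},\mathrm{iar},\mathrm{comp})\quad\text{and}\quad(\mathrm{LMAX},\mathrm{LMIN},\mathrm{DESB},\mathrm{comp},\mathrm{iar}).$$
Equidistribution always means equidistribution in every length.

### Previous results

Rubey [11], refining a theorem of Adin, Bagno and Roichman [1], proved that Av(321) has the Rubey symmetry; see [8] for this formulation. The main theorem of Fu, Lin and Wang [7] is that Av(2413, 3142) and its subclass Av(312) have the FLW symmetry. Their proof uses di-sk trees, and they ask for a proof that works directly on permutations. In [8] they prove the Rubey symmetry for Av(132), and they compute the joint distribution of iar, comp and the descent number on several other classes, including Av(2413, 4213).

Related results concern lattice paths [6, 13], fully commutative elements of type B [4], and another pair of statistics on di-sk trees [10]. To my knowledge, neither symmetry was known on a class properly containing the separable permutations. Nor were iar and comp known to be equidistributed on $\mathrm{Av}(\sigma)$ for any $\sigma$ of length four.

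### New results

Let $m_1<\dots<m_k$ be the left-to-right maxima of $\pi$, and put $m_0=0$. Let $w_i$ be the subword of $\pi$ formed by the values strictly between $m_{i-1}$ and $m_i$. Its letters all follow $m_i$. Put
$$W(\pi)=(w_1,\dots,w_k).$$
This statistic determines:

- LMAX, since $m_i=i+|w_1|+\dots+|w_i|$;
- LMIN, which equals $\mathrm{LMIN}(m_1w_1)$;
- the inverse descent set, since $x+1$ can precede $x$ only if both lie in the same word $m_iw_i$;
- the binary search tree obtained by inserting $\pi_1,\pi_2,\dots$, whose right branch is $m_1,\dots,m_k$, with the tree of $w_i$ as the left subtree of $m_i$.

A **comb** is a permutation $\sigma$ of length at least 2 whose second and last letters are smaller than $\sigma_1$, and whose letters larger than $\sigma_1$ appear in increasing order. These larger letters are its *teeth*. The letters smaller than $\sigma_1$ form its *body*.

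- An **S-comb** is a comb with skew-indecomposable body and no two teeth in adjacent positions. Examples are 21, 312, 3142, 4213, 4123 and 41352.
- A **Q-comb** is a comb with indecomposable body. Examples are 21, 321, 3241, 4231, 4321 and 32451.

A **chain** is a sequence of permutations on which $(\mathrm{iar},\mathrm{comp})$ takes the successive values $(p,L),(p+1,L-1),\dots,(L,p)$, for some $p\le L$.

**Theorem 1.** *The set $\mathrm{Av}_n(2413)$ has an explicit partition into chains such that the members of a chain have the same $W$, have the same DESB, and contain the same S-combs.*

*Reversing each chain therefore gives an involution $\Phi$ of $\mathrm{Av}_n(2413)$ that exchanges iar and comp. It preserves LMAX, LMIN, DESB, the inverse descent set and the binary search tree. It restricts to $\mathrm{Av}(\{2413\}\cup\mathcal B)$ for every set $\mathcal B$ of S-combs.*

The cases $\mathcal B=\{3142\}$ and $\mathcal B=\{312\}$ give the main theorem of [7], by a construction that works directly on permutations.

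**Theorem 2.** *The set $\mathrm{Av}_n(2431)$ has an explicit partition into chains such that the members of a chain have the same $W$ and contain the same Q-combs. Hence $\mathrm{Av}(\{2431\}\cup\mathcal B)$ has the Rubey symmetry for every set $\mathcal B$ of Q-combs.*

The case $\mathcal B=\{321\}$ is Rubey's theorem.

The converse needs only a weak hypothesis. Call a set of permutations **balanced** if, for every $M$, among its members with $\mathrm{LMAX}=M$ there are as many with $\mathrm{iar}=1$ as with $\mathrm{comp}=1$. Both symmetries imply balance.

**Theorem 3.** *Let $\mathcal C$ be a class.*

(a) *If $\mathcal C$ has the FLW symmetry, then $\mathcal C\subseteq\mathrm{Av}(2413)$. If $\mathcal C$ is balanced, then $\mathcal C\subseteq\mathrm{Av}(2413)$ or $\mathcal C\subseteq\mathrm{Av}(2431)$.*

(b) *If $\mathcal C$ is sum-closed, it has the FLW symmetry if and only if $\mathcal C=\mathrm{Av}(\{2413\}\cup\mathcal B)$ for a set $\mathcal B$ of S-combs.*

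(c) *If $\mathcal C$ is sum-closed, then balance and the Rubey symmetry are equivalent. They hold if and only if $\mathcal C$ is as in* (b) *or $\mathcal C=\mathrm{Av}(\{2431\}\cup\mathcal B)$ for a set $\mathcal B$ of Q-combs.*

For two standard families of classes we can drop the refinement by LMAX.

**Theorem 4.**

(a) *For $|\sigma|\ge2$, iar and comp are equidistributed on $\mathrm{Av}(\sigma)$ if and only if*
$$\sigma\in\{12,\ 21,\ 132,\ 312,\ 321,\ 2413,\ 2431\}.$$

(b) *They are equidistributed on a substitution-closed class $\mathcal C$ if and only if $2413\notin\mathcal C$. In that case $\mathcal C$ has the FLW symmetry.*

## 2. Levels and skeletons

*Level $i$* of $\pi$ consists of $m_i$ and the letters of $w_i$. Write $\mathrm{lev}(x)$ for the level of a letter $x$, and put $d_i=|w_i|$. The *type* of $\pi$ is $(d_1,\dots,d_k)$. It carries the same information as LMAX.

We use two families of permutations, modelled on the classical stack and queue descriptions of Av(312) and Av(321) [9].

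- $\pi$ is an **S-permutation** if, for every $j$, no letter of level less than $j$ stands between $m_j$ and a letter of $w_j$.
- $\pi$ is a **Q-permutation** if deleting its left-to-right maxima leaves the word $w_1w_2\cdots w_k$.

Throughout, $X\in\{S,Q\}$, and we put $\beta_S=2413$ and $\beta_Q=2431$.

**Lemma 5.** *Every permutation avoiding $\beta_X$ is an $X$-permutation.*

*Proof.* If the S-condition fails, there is a subword $m_i\,m_j\,a\,c$ with $i<j$, $a\in w_i$ and $c\in w_j$. This is an occurrence of 2413. If the Q-condition fails, there is likewise a subword $m_i\,m_j\,c\,a$, which is an occurrence of 2431. ∎

The *inner gaps* of level $i$ are the factors of $\pi$ lying strictly between consecutive letters of $w_i$. In an $X$-permutation, all their letters exceed $m_i$.

In a Q-permutation, all these letters are left-to-right maxima. In an S-permutation, the first letter $c$ of a nonempty inner gap is a left-to-right maximum. Indeed, if $c\in w_j$, then $j>i$, and the letter of $w_i$ just before $c$ would stand between $m_j$ and $c$.

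The $i$th **skeleton** of an $X$-permutation is the pattern of the subword consisting of $m_i$, $w_i$, and

- the first letter of each nonempty inner gap of level $i$, if $X=S$;
- all letters of the inner gaps of level $i$, if $X=Q$.

The added letters increase and exceed $m_i$. So for $X=S$ the skeleton is determined by $w_i$ and by which inner gaps are nonempty. For $X=Q$ it is determined by $w_i$ and the lengths of the inner gaps.

**Lemma 6.** *Let $\pi$ be an $X$-permutation, and let $\sigma$ be $\beta_X$ or an $X$-comb. Then $\pi$ contains $\sigma$ if and only if some skeleton of $\pi$ does.*

*Proof.* Skeletons are patterns of $\pi$, which gives one direction. For the other, we first note that if $x\,a\,c$ is a subword with $x>a$ and $x>c$, then
$$\mathrm{lev}(a)\ge \mathrm{lev}(c)\ \text{ if }X=S,\qquad \mathrm{lev}(a)\le \mathrm{lev}(c)\ \text{ if }X=Q. \tag{1}$$
Neither $a$ nor $c$ is a left-to-right maximum, which proves the second statement. For the first, let $c\in w_j$. Since $x>c$, the letter $m_j$ is at or before $x$. So $a$ stands between $m_j$ and $c$, and $\mathrm{lev}(a)\ge j$.

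Consider an occurrence of an $X$-comb. By (1), the levels along its body weakly decrease if $X=S$ and weakly increase if $X=Q$. A strict change of level would decompose the body as a skew sum or a direct sum, respectively. So the body lies in a single word $w_i$.

If the first letter of the occurrence is not in $w_i$, it is at least $m_i$, and we may replace it by $m_i$. Each tooth stands between two letters of the body, so it lies in $w_i$ or in an inner gap of level $i$. This finishes the case $X=Q$.

If $X=S$, any two teeth are separated by a letter of the body, so each inner gap holds at most one tooth. Replace each such tooth by the first letter of its gap. Both the old and the new letters increase and exceed $m_i$, while all other letters of the occurrence are at most $m_i$. So the pattern is unchanged, and it now lies in the $i$th skeleton.

Finally, consider an occurrence $b\,x\,a\,c$ of $\beta_S$, or $b\,x\,c\,a$ of $\beta_Q$, where $a<b<c<x$. In both cases (1) gives $\mathrm{lev}(a)\ge\mathrm{lev}(c)$. Hence $a,b,c$ lie in a single word $w_i$, and $x$ lies in $w_i$ or in an inner gap of level $i$. In the latter case, replace $x$ by the first letter of that gap. ∎

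## 3. Proof of Theorem 1

We partition the S-permutations with a given $W=(w_1,\dots,w_k)$ into chains on which DESB and all skeletons are constant. By Lemmas 5 and 6, this proves the theorem. The identity forms a chain by itself, so assume that some $w_i$ is nonempty.

### Step 1. A code

Let $\pi^{(i)}$ be the subword formed by levels $i,\dots,k$. We identify words with their patterns, and give the empty word $\mathrm{iar}=\mathrm{comp}=0$. If $w_i=y_1\cdots y_d$, write
$$\pi^{(i)}=m_i\,F_0\,y_1\,F_1\cdots y_d\,F_d,\qquad\text{where } F_0F_1\cdots F_d=\pi^{(i+1)}. \tag{2}$$

A prefix of a permutation is a union of components exactly when it is a union of levels. Therefore $\pi^{(i)}$ is an S-permutation if and only if $\pi^{(i+1)}$ is one and each $F_h$ is a union of components of $\pi^{(i+1)}$.

For $0\le h<d_i$, let $e_{i,h}$ be the number of components in $F_h$, and put $|e_i|=\sum_{0\le h<d_i}e_{i,h}$. Given $\pi^{(i+1)}$, these nonnegative integers determine $\pi^{(i)}$. The only constraint on them is $|e_i|\le\mathrm{comp}(\pi^{(i+1)})$.

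The part of (2) before $F_d$ is a single component, so
$$\mathrm{comp}(\pi^{(i)})=1+\mathrm{comp}(\pi^{(i+1)})-|e_i|.$$
Thus the S-permutations with the given $W$ correspond bijectively to the arrays $(e_{i,h})$ of nonnegative integers satisfying
$$|e_i|+\dots+|e_k|\le k-i\qquad(1\le i\le k). \tag{3}$$
Moreover, $\mathrm{comp}(\pi)=k-\sum_i|e_i|$.

By the S-condition, the inner gaps of level $i$ in $\pi$ are exactly $F_1,\dots,F_{d-1}$. The letter $y_1$ is always a descent bottom. For $h\ge1$, the letter $y_{h+1}$ is a descent bottom if and only if $e_{i,h}>0$ or $y_h>y_{h+1}$. No $m_i$ is a descent bottom.

Hence DESB and the skeletons depend only on $W$ and on the entries $e_{i,h}$ with $h\ge1$. **We fix these entries** and vary only the entries $e_{i,0}$.

Let $p_1<\dots<p_s$ be the indices $i$ with $d_i>0$, and put $p_{s+1}=k+1$. For $1\le j\le s$ define
$$g_j=p_{j+1}-p_j,\qquad a_j=e_{p_j,0},\qquad B_j=\sum_{i\ge p_j}\ \sum_{h\ge1}e_{i,h}.$$
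When $d_i=0$, inequality (3) is trivial or follows from the one for $i+1$. So (3) is equivalent to
$$B_i+a_i+\dots+a_s\le k-p_i\qquad(1\le i\le s). \tag{4}$$
In particular, $a_s<g_s$.

### Step 2. The initial run

*If $j$ is the least index with $a_j<g_j$, then $\mathrm{iar}(\pi)=p_j+a_j$.*

To see this, put $I_i=p_i-1+\mathrm{iar}(\pi^{(p_i)})$, so that $I_1=\mathrm{iar}(\pi)$. By (2), $I_i=p_i+\mathrm{iar}(F_0)$, where $F_0$ consists of the first $a_i$ components of $\pi^{(p_i+1)}$.

The word $\pi^{(p_i+1)}$ consists of $g_i-1$ one-letter components followed by $\pi^{(p_{i+1})}$. If $i<s$, the first component of $\pi^{(p_{i+1})}$ contains a descent. Therefore $I_i=p_i+a_i$ if $a_i<g_i$, and $I_i=I_{i+1}$ otherwise. The claim follows.

### Step 3. A change of coordinates

Let $a\in\mathbb N^s$ be any vector with $a_j<g_j$ for some $j$, and take the least such $j$. Define
$$\ell=p_j+a_j,\qquad c=(a_1-g_1,\dots,a_{j-1}-g_{j-1},\ a_{j+1},\dots,a_s).$$
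This is a bijection from such vectors onto $\{p_1,p_1+1,\dots,k\}\times\mathbb N^{s-1}$. To invert it, find the $j$ with $p_j\le\ell<p_{j+1}$ and set
$$a=(c_1+g_1,\dots,c_{j-1}+g_{j-1},\ \ell-p_j,\ c_j,\dots,c_{s-1}). \tag{5}$$

Put $C_i=c_i+\dots+c_{s-1}$, with $C_s=0$. By (5),
$$a_i+\dots+a_s=\begin{cases}\ell-p_i+C_i,& i\le j,\\ C_{i-1},& i>j.\end{cases}$$
The sequence $B_i+C_i$ weakly decreases. So the inequalities (4) with $i\le j$ are together equivalent to
$$\ell\le L:=k-B_1-C_1 .$$
Those with $i>j$ read $B_i+C_{i-1}\le k-p_i$. When $\ell\le L$, this last inequality also holds for $2\le i\le j$, because
$$B_i+C_{i-1}\le B_1+C_1\le k-\ell\le k-p_i .$$
Consequently (4) is equivalent to
$$p_1\le\ell\le L\qquad\text{and}\qquad B_i+C_{i-1}\le k-p_i\quad(2\le i\le s). \tag{6}$$

Neither $L$ nor the second condition in (6) involves $\ell$. So for each $c$ that occurs, there is exactly one permutation for each $\ell$ from $p_1$ to $L$. It satisfies
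$$\mathrm{iar}=\ell,\qquad \mathrm{comp}=k-B_1-(\ell-p_1+C_1)=p_1+L-\ell .$$
These permutations form a chain. The involution $\Phi$ replaces $\ell$ by $p_1+L-\ell$ and keeps $W$, $c$ and the entries $e_{i,h}$ with $h\ge 1$. ∎

**Example.** Take $W=(12,\varnothing,5,\varnothing)$, $e_{1,1}=1$ and $c=(0)$. Then $L=3$, and the chain is
$$3142657,\qquad 3416527,\qquad 3465172.$$
The values of $(\mathrm{iar},\mathrm{comp})$ are $(1,3),(2,2),(3,1)$. All three permutations have $\mathrm{DESB}=\{1,2,5\}$, and none is separable.

## 4. Proof of Theorem 2

By Lemmas 5 and 6, it suffices to partition the Q-permutations with a given $W$ into chains on which the skeletons are constant. Again we may exclude the identity.

Put $D_i=d_1+\dots+d_{i-1}$, and let $q_i$ be the number of letters of $w_1\cdots w_k$ that precede $m_i$. The Q-permutations with the given $W$ correspond bijectively to the integer sequences
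$$0=q_1\le\dots\le q_k,\qquad q_i\le D_i .$$
Under this correspondence,
$$\mathrm{iar}=\#\{i:q_i=0\},\qquad \mathrm{comp}=\#\{i:q_i=D_i\}.$$

These statistics count the contacts of a lattice path with its two boundaries, and their symmetry is known [6, 8, 11]. We include the short argument because we need to know what it preserves.

Let $p$ be the least index with $d_p>0$. Then $D_i=0$ exactly when $i\le p$, so both statistics are at least $p$. If $\mathrm{comp}>p$, let $j>p$ be the least index with $q_j=D_j$, and put
$$T(q)=(0,q_1,\dots,q_{j-1},q_{j+1},\dots,q_k).$$
This is a valid sequence with one more zero. For $p<i\le j$, its $i$th entry is $q_{i-1}<D_i$, and its other entries are unchanged. So $T$ raises iar by one and lowers comp by one.

Conversely, suppose that $q'$ has $\mathrm{iar}>p$. Put $q'_{k+1}=\infty$, let $j>p$ be the least index with $q'_{j+1}\ge D_j$, and set
$$q=(q'_2,\dots,q'_j,D_j,q'_{j+1},\dots,q'_k).$$
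Then $q_i=0$ for $i\le p$, and $q_i<D_i$ for $p<i<j$. So $q$ is valid and $T(q)=q'$. Applied to an image of $T$, this rule recovers the index $j$ used by $T$.

Hence $T$ is a bijection from $\{\mathrm{comp}>p\}$ to $\{\mathrm{iar}>p\}$, and the maximal sequences $q,T(q),T^2(q),\dots$ partition our set into chains.

For $0<h<d_i$, the length of the $h$th inner gap of level $i$ is the number of entries of $q$ equal to $D_i+h$. The map $T$ only removes an entry $D_j$ and adds an entry $0$, and neither has this form. So the skeletons are preserved. ∎

## 5. Proof of Theorem 3

There are three permutations with $\mathrm{LMAX}=\{2,4\}$:

| permutation | iar | comp | DESB |
|---|---|---|---|
| 2143 | 1 | 2 | {1, 3} |
| 2413 | 2 | 1 | {1} |
| 2431 | 2 | 1 | {1, 3} |

So a balanced class cannot contain both 2413 and 2431, and a class with the FLW symmetry cannot contain 2413. This proves (a). Parts (b) and (c) follow from (a), Theorems 1 and 2, and the next proposition.

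**Proposition 7.** *Let $\mathcal C$ be a balanced sum-closed class with $\beta_X\notin\mathcal C$. Let $\mathcal B$ be the set of $X$-combs not in $\mathcal C$. Then $\mathcal C=\mathrm{Av}(\{\beta_X\}\cup\mathcal B)$.*

*Proof.* Put $\mathcal D=\mathrm{Av}(\{\beta_X\}\cup\mathcal B)$, so that $\mathcal C\subseteq\mathcal D$. The class $\mathcal D$ is sum-closed, because its forbidden patterns are indecomposable. It is balanced by Theorem 1 or 2. By Lemma 6, an $X$-permutation belongs to $\mathcal D$ if and only if all its skeletons do.

Suppose that $\Delta=\mathcal D\setminus\mathcal C$ is nonempty. The set $\Delta$ is balanced and contains no $X$-comb. Any member of $\mathcal D$ that contains a member of $\Delta$ is itself in $\Delta$.

Let $\Delta^j$ be the set of members of $\Delta$ with $j$ levels, and let $k$ be least with $\Delta^k\ne\varnothing$. Since $\mathcal C$ is sum-closed, every member of $\Delta$ has a component in $\Delta$. So the members of $\Delta^k$ are indecomposable. By balance they all have $\mathrm{iar}=1$. Since $1\in\mathcal C$, they all begin with a descent.

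**Splitting a comb.** Say that a comb $\sigma\in\mathcal D$ *splits* if its body is $uv$, with $u,v$ nonempty, where $u$ lies entirely above $v$ if $X=S$ and entirely below $v$ if $X=Q$. In that case, form $\sigma^*$ by prepending a new letter whose value separates those of $u$ from those of $v$, and renumbering.

Then $\sigma^*$ is an $X$-permutation that begins with an ascent and contains $\sigma$. Its words $w_1,w_2$ are $v,u$ if $X=S$ and $u,v$ if $X=Q$. Its other levels are the individual teeth. Every skeleton of $\sigma^*$ is a pattern of $\sigma$, since $\sigma_1$ can stand in for the new letter. Hence $\sigma^*\in\mathcal D$.

**Case $k=1$.** Choose a shortest $\sigma\in\Delta^1$. It is a comb without teeth and is not an $X$-comb, so it splits, and $\sigma^*\in\Delta^2$.

Among the $X$-permutations with a given $W=(w_1,w_2)$, exactly one is decomposable, namely $m_1w_1m_2w_2$. Exactly one begins with an ascent, namely $m_1m_2w_2w_1$ if $X=S$ and $m_1m_2w_1w_2$ if $X=Q$. If the latter permutation is in $\mathcal C$, then so is the former, by sum closure. Since $\mathcal C$ is balanced, counting with LMAX fixed shows that the converse holds too.

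Now take $W=W(\sigma^*)$. The two components of the decomposable permutation are one-level members of $\mathcal D$ shorter than $\sigma$. They therefore lie in $\mathcal C$, and so does their sum. It follows that $\sigma^*\in\mathcal C$, a contradiction.

**Case $k\ge2$.** Let $R$ be the set of one-level members of $\mathcal D$; note that $1\in R$. The decomposable members of $\Delta^{k+1}$ are exactly
$$\rho\oplus\sigma\quad\text{and}\quad\sigma\oplus\rho\qquad(\rho\in R,\ \sigma\in\Delta^k), \tag{7}$$
and these are all distinct.

We construct equally many members of $\Delta^{k+1}$ that begin with an ascent. Write $\rho=rz$, where $r$ is the first letter. Write $\sigma=m\sigma'\sigma''$, where $m$ is the first letter and $\sigma'$ ends with the last letter of $w_1(\sigma)$. Define two permutations by the following words:

| | $\lambda(\rho,\sigma)$ | $\mu(\rho,\sigma)$ |
|---|---|---|
| $X=S$ | $r\,m\,\sigma'\,\sigma''\,z$ | $m\,r\,z\,\sigma'\,\sigma''$ |
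| $X=Q$ | $r\,m\,z\,\sigma'\,\sigma''$ | $m\,r\,\sigma'\,z\,\sigma''$ |

In $\lambda$, the values of $\rho$ are placed below all values of $\sigma$. In $\mu$, they are placed between $m$ and $m+1$. Thus $\rho$ becomes level 1 of $\lambda$ and level 2 of $\mu$, and the other levels are those of $\sigma$.

Directly from the definitions, both words are $X$-permutations that begin with an ascent. The word $z$ is contiguous, and no letter of $\rho$ enters an inner gap of a level of $\sigma$. So the skeletons are those of $\sigma$ together with $\rho$. Hence both permutations lie in $\mathcal D$. They contain $\sigma$, so they lie in $\Delta^{k+1}$.

The maps $\lambda$ and $\mu$ are injective, since $\rho$ and $\sigma$ can be read off from the levels. Their images are also disjoint. The first skeleton of $\lambda(\rho,\sigma)$ is $\rho$, which begins with its maximum. The first skeleton of $\mu(\rho,\sigma)$ is that of $\sigma$, which does not. Indeed, $\sigma$ begins with a descent and is indecomposable, so its second left-to-right maximum lies in an inner gap of level 1.

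In each length, we have therefore constructed as many permutations as there are in (7). Balance now gives:

> **(A)** Every member of $\Delta^{k+1}$ that begins with an ascent has the form $\lambda(\rho,\sigma)$ or $\mu(\rho,\sigma)$.

The permutations $\lambda(\rho,\sigma)$ and $\rho\oplus\sigma$ have the same type. Applying balance type by type, and cancelling these, gives:

> **(B)** The permutations $\sigma\oplus\rho$ and the permutations $\mu(\rho,\sigma)$ have the same multiset of types.

Suppose that the type $(d_1,\dots,d_k)$ occurs in $\Delta^k$. By (B) with $\rho=1$, some $\mu(\tilde\rho,\tilde\sigma)$ has type $(d_1,\dots,d_k,0)$. Deleting its second level shows that $\tilde\sigma\in\Delta^k$ has type $(d_1,d_3,\dots,d_k,0)$. After $k-1$ such steps we reach the type $(d_1,0,\dots,0)$.

Choose $\sigma\in\Delta^k$ of type $(d,0,\dots,0)$ with $d$ minimal. It begins with a descent, it is indecomposable, and all its letters above $\sigma_1$ are left-to-right maxima. So it is a comb. Since it is not an $X$-comb, one of the following holds.

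*The comb $\sigma$ splits.* Then $\sigma^*\in\Delta^{k+1}$ begins with an ascent and has type $(d',d'',0,\dots,0)$ with $d',d''<d$. By (A), deleting its first or its second level leaves a member of $\Delta^k$. This contradicts the minimality of $d$.

*The comb $\sigma$ does not split, $X=S$, and two teeth $t,t+1$ are adjacent.* The body has at least two letters and is skew-indecomposable, so it is not decreasing. Hence $\sigma$ contains 312, and $312\in\mathcal D$.

Raise the teeth larger than $t+1$ by one, and replace the factor $t\,(t+1)$ by $(t+2)\,t\,(t+1)$. The result is an S-permutation that contains $\sigma$ and has $k-1$ levels. Its skeletons are the first skeleton of $\sigma$, the permutation 312, and possibly copies of 1. So it lies in $\Delta^{k-1}$, contradicting the minimality of $k$.

Thus $\Delta$ is empty. ∎

**Remark.** Continuum many classes occur in Theorem 3(b). By [3], Av(2413) contains an infinite antichain $\alpha_1,\alpha_2,\dots$. The permutations $1\ominus(1\oplus\alpha_i)$ form an antichain of 2413-avoiding S-combs, and distinct subsets of this antichain define distinct classes.

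## 6. Proof of Theorem 4

On $\mathfrak S_4$, iar takes the values $1,2,3,4$ with frequencies $12,8,3,1$, and comp takes them with frequencies $13,7,3,1$.

**(a)** On Av(12) and Av(21) the two statistics are equal. The case 132 is part of [8, Theorem 1.1(iii)], which gives the Rubey symmetry for Av(132). The other four listed patterns are covered by Theorems 1 and 2.

The patterns 213 and 231 fail in length 3. The pattern 123 fails in length 4, where five avoiders begin with an ascent and three are decomposable. If $|\sigma|\ge4$, the frequencies above force $|\sigma|=4$ and $(\mathrm{iar},\mathrm{comp})(\sigma)=(2,1)$. This leaves 2413, 2431, 3412 and 3421.

It remains to exclude $\sigma=34\tau$ for $\tau\in\{12,21\}$. Exactly 17 permutations of length 5 contain a given pattern of length 4. So in lengths $1,\dots,5$, the sum-closed class $\mathrm{Av}(\sigma)$ has $1,2,6,23,103$ members, of which $1,1,3,12,56$ are indecomposable. The number of decomposable members of $\mathrm{Av}_6(\sigma)$ is therefore
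$$103+23+3\cdot6+12\cdot2+56=224.$$

A member of $\mathrm{Av}_6(\sigma)$ that begins with an ascent arises by prepending a value $x+\frac12$ to some $\rho\in\mathrm{Av}_5(\sigma)$, where $0\le x<\rho_1$. The result avoids $\sigma$ exactly when the letters $1,\dots,x$ of $\rho$ avoid $\tau$.

For $x=0,\dots,4$, the number of $\rho\in\mathfrak S_5$ with $\rho_1>x$ whose letters $1,\dots,x$ avoid $\tau$ is $24(5-x)/x!$. These numbers are $120,96,36,8,1$. We subtract those $\rho$ that contain $\sigma$.

- For $x=0$ there are 17.
- For $x=1$ there are 16, since only $1\oplus\sigma$ is excluded.
- For $x=2$ an occurrence must use the letters 3, 4 and 5, and there are three. They are 42513, 45213, 45231 for $\sigma=3412$, and 41532, 45132, 45312 for $\sigma=3421$.
- For $x\ge3$ there are none, because the two smallest letters of an occurrence are at most 3.

So $103+80+33+8+1=225$ members of $\mathrm{Av}_6(\sigma)$ begin with an ascent. Since $225\ne224$, equidistribution fails.

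**(b)** If $2413\in\mathcal C$, then $\mathcal C$ contains 12 and 21, and hence all separable permutations. Its part of length 4 is $\mathfrak S_4$ or $\mathfrak S_4\setminus\{3142\}$. Since $\mathrm{iar}(3142)=\mathrm{comp}(3142)$, equidistribution fails in both cases.

Now suppose $2413\notin\mathcal C$. If $12\notin\mathcal C$, then $\mathrm{iar}=\mathrm{comp}=1$ throughout, so assume $12\in\mathcal C$. The minimal permutations outside a substitution-closed class are *simple* [2]: they have no proper factor of length at least 2 whose values form an interval. By Theorem 1, it suffices to show that every simple $\sigma\in\mathrm{Av}(2413)$ other than 1 and 12 is an S-comb.

Write $\sigma=m_1F_0y_1F_1\cdots y_dF_d$ as in (2). Since $\sigma$ is indecomposable, $d\ge1$ and $F_d$ is empty. The word $m_1F_0$ and each $F_h$ are proper factors whose values form an interval. So $F_0$ is empty and every $F_h$ has at most one letter. Thus $\sigma$ is a comb with no adjacent teeth.

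If its body were $uv$, with $u,v$ nonempty and $u$ entirely above $v$, then the prefix of $\sigma$ ending at the last letter of $u$ would contradict simplicity. Hence $\sigma$ is an S-comb. ∎
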